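\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,bm,tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\calh}{\mathcal{H}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title{A simpler algorithm for nice Heegaard diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sarkar and Wang that the hat version of Heegaard Floer homology, for three-manifolds and for knots in them, can be computed from a nice Heegaard diagram, and that every pointed diagram can be made nice. Our algorithm treats each region once, always by the same move, and uses no handleslides.
\end{abstract}

\maketitle

\section{Introduction}

The Heegaard Floer homology $\widehat{HF}(Y)$ of a closed oriented three-manifold was defined by Ozsv\'ath and Szab\'o \cite{OSz}. It is the homology of a complex whose generators can be read from a Heegaard diagram, and whose differential counts holomorphic curves. A null-homologous knot or link $K\subset Y$ filters this complex, and the filtration gives the groups $\widehat{HFK}(Y,K)$ (\cite{OSzKnot,Ras,OSzLink}).

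Sarkar and Wang \cite{SW} showed how to compute these groups with coefficients in $\mathbb F_2$. They call a diagram \emph{nice} if its regions, apart from those containing the basepoints $\bm w$, are all bigons and squares. Our purpose is to give simpler proofs of their two main theorems, in the following form.

\begin{thm}\label{thm:count}
A nice Heegaard diagram is admissible, and the differential of its complex $\widehat{CF}$ over $\mathbb F_2$ counts the empty embedded bigons and squares that miss $\bm w$. Consequently $\widehat{HF}(Y)$, $\widehat{HFK}(Y,K)$, and the filtration given by a null-homologous knot or link can be computed combinatorially from a nice diagram.
\end{thm}

\begin{thm}\label{thm:nice}
There is an algorithm that makes any pointed Heegaard diagram nice by isotopies of the $\beta$ circles in the complement of all basepoints. In particular, every closed oriented three-manifold, and every knot or link in one, has a nice diagram.
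\end{thm}

The main simplification is in Theorem \ref{thm:nice}. The algorithm of \cite{SW} first removes the regions that are not disks. It then lowers a lexicographic complexity by pushing fingers through chains of squares. There are four cases, according to where a finger ends. The last case, in which the finger returns to its starting region, has two subcases and needs handleslides. Admissibility is checked along the way. This scheme is also the basis of the version in \cite{Sar}, and of the sutured, bordered and real versions in \cite{Juh,LOT,BGX}. The modification in \cite{HKL} raises the genus, and the alternative construction in \cite{OSS} adds basepoints.

We begin instead by making both sides of every $\beta$ circle touch a region that contains a basepoint. After this, a single use of the Jordan curve theorem shows that all the other regions are disks and that no finger can return. We then cut the regions into squares one at a time, in an order fixed in advance. The induction is on the number of regions still to be treated. For Theorem \ref{thm:count} we stay closer to \cite{SW}. However, we argue with the domain alone, and we prove embeddedness for bigons and squares together by comparing the lengths of two arcs.

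Several ingredients come from earlier work. Pushing fingers straight through squares, and working from the distant regions toward the basepoint, are ideas of \cite{SW}. The use of planarity to control returning fingers also appears there, where it is credited to Dylan Thurston. The closest precedent for our first step is Plamenevskaya's observation \cite{Pla} that handleslides never arise for open book diagrams, because their $\beta$ circles already border the basepoint region. Lipshitz, Manolescu and Wang \cite{LMW} proved that our initial condition holds in every nice diagram. Gluing a surface from the regions of a domain is a standard device (\cite{OSz,Lip}), and index one domains are treated combinatorially in \cite{OSS}. The only results we use without proof are the foundational ones listed in Section \ref{sec:prelim}.

Section \ref{sec:prelim} fixes notation. Theorem \ref{thm:count} is proved in Section \ref{sec:holo}. Theorem \ref{thm:nice} is proved in Section \ref{sec:alg}, which does not depend on Section \ref{sec:holo}. Section \ref{sec:ex} runs the algorithm on two small diagrams.

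\section{Preliminaries}\label{sec:prelim}

\subsection{Diagrams and domains}

A \emph{pointed Heegaard diagram} $\calh=(\Sigma,\bm\alpha,\bm\beta,\bm w)$ consists of a closed connected oriented surface of genus $g$, two transverse families $\bm\alpha$ and $\bm\beta$ of $n=g+k-1$ disjoint circles, and basepoints $\bm w=\{w_1,\dots,w_k\}$. Each component of $\Sigma\setminus\bm\alpha$, and each component of $\Sigma\setminus\bm\beta$, is planar and contains exactly one $w_i$. A diagram for a knot or link has a second set of basepoints $\bm z$ with the same property. Every $Y$ and every pair $(Y,K)$ has such a diagram, with $k=1$ in the case of a manifold or a knot (\cite{OSz,OSzKnot,OSzLink}).

The points of $\bm\alpha\cap\bm\beta$ are \emph{vertices}, and they divide the circles into \emph{edges}. The components of $\Sigma\setminus(\bm\alpha\cup\bm\beta)$ are \emph{regions}. A region is \emph{pointed} if it contains some $w_i$, and \emph{free} otherwise. A \emph{polygon} is a disk with $2r\ge2$ corners; it is a \emph{bigon} if $r=1$ and a \emph{square} if $r=2$. We call the left and right sides of a circle its two \emph{banks}.

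A \emph{generator} $\bm x$ is a set of $n$ vertices with one on each circle. A \emph{domain} $\phi\in\pi_2^0(\bm x,\bm y)$ is an integer combination of free regions such that the $\alpha$ part of $\partial\phi$ has boundary $\bm y-\bm x$. It is \emph{positive} if none of its multiplicities is negative. The diagram is \emph{admissible} if $0$ is the only positive domain from a generator to itself.

The \emph{Euler measure} $e$ is additive. On a surface $F$ with $p$ convex and $q$ concave corners it equals $\chi(F)-(p-q)/4$. Thus a bigon has measure $\frac12$ and a square has measure $0$. Let $\mu_v(\phi)$ be the mean of the four multiplicities of $\phi$ at a vertex $v$. By Lipshitz's formula \cite[Section 4]{Lip}, the Maslov index of $\phi$ is
\begin{equation}\label{eq:index}
\mu(\phi)=e(\phi)+\sum_{v\in\bm x}\mu_v(\phi)+\sum_{v\in\bm y}\mu_v(\phi).
\end{equation}

\subsection{The cylindrical description of $\widehat{HF}$}

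Let $\HH$ be the closed upper half-plane together with $\infty$, and give $\Sigma\times\HH$ a product complex structure. Following \cite{Lip}, a \emph{holomorphic representative} of $\phi$ is a holomorphic embedding $(u_\Sigma,u_\HH)\colon S\to\Sigma\times\HH$ of a compact, possibly disconnected Riemann surface with boundary, with these properties:
\begin{itemize}
\item $u_\HH$ is an $n$-fold branched covering, and $u_\Sigma$ covers each region with its multiplicity in $\phi$;
\item $u_\Sigma$ maps the zeros of $u_\HH$ bijectively to $\bm x$, and the poles bijectively to $\bm y$;
\item $u_\Sigma$ maps the arcs of $\partial S$ where $u_\HH>0$ into $\bm\alpha$, and those where $u_\HH<0$ into $\bm\beta$.
\end{itemize}
For an admissible diagram, $\widehat{CF}(\calh)$ is the $\mathbb F_2$-vector space spanned by the generators. The coefficient of $\bm y$ in $\partial\bm x$ counts the representatives of index one domains in $\pi_2^0(\bm x,\bm y)$, up to positive rescaling of $u_\HH$. In general the count is made after perturbing the complex structure. We use three standard facts.
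\begin{enumerate}
\item[(F1)] Only positive domains have holomorphic representatives (\cite[Section 1]{Lip}).
\item[(F2)] Suppose that every nonzero positive domain has positive index, and that every positive domain of index one has an edge with multiplicity $1$ on one side and $0$ on the other. Then, after a small generic perturbation of the circles, the product complex structure achieves transversality in index one and can be used to compute $\partial$ (\cite[Lemma 3.10 and the surrounding discussion]{Lip}).
\item[(F3)] The homology of $\widehat{CF}(\calh)$ is $\widehat{HF}(Y)\otimes H_*(T^{k-1})$. Counting only the domains that miss $\bm z$ gives the complex for $\widehat{HFK}$. For a null-homologous knot or link, a domain lowers the filtration by its multiplicities at $\bm z$ (\cite{OSz,OSzKnot,OSzLink,Lip}).
\end{enumerate}

\subsection{Nice diagrams and anchored circles}

\begin{defn}
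A diagram is \emph{nice} if each free region is a bigon or a square. The family $\bm\alpha$ or $\bm\beta$ is \emph{anchored} if both banks of each of its circles border on a pointed region.
\end{defn}

\section{Holomorphic disks of index one}\label{sec:holo}

Throughout this section the diagram is nice, so every positive domain has $e\ge0$.

\begin{defn}
A domain in $\pi_2^0(\bm x,\bm y)$ is an \emph{empty embedded bigon} (or \emph{square}) if it has multiplicity $1$ on an embedded closed disk and $0$ elsewhere, the disk has exactly two (or four) corners, all convex, and the disk misses $\bm x\cap\bm y$.
\end{defn}

The first and last assertions of the next lemma are due to Lipshitz, Manolescu and Wang \cite[Lemma 3.1 and Corollary 3.2]{LMW}.

\begin{lemma}\label{lem:boundary}
Both $\bm\alpha$ and $\bm\beta$ are anchored. If $\phi\in\pi_2^0(\bm x,\bm y)$ is positive, then $\partial\phi$ vanishes on each circle where $\bm x$ and $\bm y$ agree. On every other circle it is a single embedded arc, taken once, joining the point of $\bm x$ to the point of $\bm y$. In particular, the diagram is admissible.
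\end{lemma}

\begin{proof}
Suppose that all regions along some bank of a $\beta$ circle are free. In a bigon or a square, each $\alpha$ side meets each $\beta$ side. So crossing any $\alpha$ edge of a region along this bank leads to another region along this bank. These regions therefore fill a component of $\Sigma\setminus\bm\beta$. This is impossible, since that component contains a basepoint. The same argument applies to $\bm\alpha$.

Now orient a circle. The coefficient of one of its edges in $\partial\phi$ is the multiplicity on the left minus the multiplicity on the right. It is constant if $\bm x$ and $\bm y$ agree on the circle. Otherwise it takes two consecutive values, one on each arc between their points. It is $\le0$ where a pointed region lies on the left, and $\ge0$ where one lies on the right. Hence $0$ is one of its values, which proves the second claim. If $\bm x=\bm y$, then $\partial\phi=0$, so $\phi$ is constant and therefore zero.
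\end{proof}

We call these arcs the \emph{sides} of $\phi$. Their endpoints, which are the vertices in exactly one of $\bm x$ and $\bm y$, are the \emph{corners} of $\phi$. A nonzero positive domain has a corner $v$, and $\mu_v(\phi)>0$ there. So its index is positive by \eqref{eq:index}.

\begin{thm}\label{thm:embedded}
A positive domain $\phi\in\pi_2^0(\bm x,\bm y)$ of index one is an empty embedded bigon or square.
\end{thm}

\begin{proof}
Every term of \eqref{eq:index} is nonnegative. No side passes through a point of $\bm x\cap\bm y$, so the four multiplicities there have a common value $t$. The point contributes $2t$ to the index, and hence $t=0$. At a corner, three multiplicities are equal and the fourth differs from them by one. Since their mean is at most $1$, they are $(1,0,0,0)$ or $(0,1,1,1)$. Suppose there are $p$ corners of the first kind and $q$ of the second. Then $p+q$ is even and positive, and
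\begin{equation}\label{eq:pq}
e(\phi)+\tfrac14p+\tfrac34q=1 .
\end{equation}

\smallskip\noindent\emph{The domain is an immersed disk.}
Take as many copies of each region as its multiplicity, numbered from $1$ upward, and call them \emph{tiles}. Across a $\beta$ edge, glue tiles with equal numbers. Across an $\alpha$ edge, glue them in order from the highest number down. Multiplicities jump by one across the sides of $\phi$ and do not jump elsewhere. So one tile is left unglued along each edge of a side, and none along any other edge.

Consider a vertex that is not a corner. As we go around it, the numbering is unchanged at the two $\beta$ edges and shifts by opposite amounts at the two $\alpha$ edges. The tiles there form unbranched disks, together with a half-disk for each side through the vertex. At a corner they form a single quarter-disk or three-quarter-disk. We obtain a compact oriented surface $F$, with $p$ convex and $q$ concave corners, and an immersion $f\colon F\to\Sigma$. Each side of $F$ is mapped homeomorphically to the corresponding side of $\phi$.

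Since $e(\phi)=\chi(F)-(p-q)/4$, equation \eqref{eq:pq} gives $\chi(F)=1-q$. No component of $F$ is closed, because $f$ misses $\bm w$. Each boundary circle has at least two corners, and the number of boundary circles has the parity of $\chi(F)$. If $q>0$, then \eqref{eq:pq} forces $p=q=1$. This gives one boundary circle and $\chi(F)=0$, which is impossible. So $q=0$, $\chi(F)=1$ and $p\le4$. The number of boundary circles is odd and at most two. Hence $F$ is a bigon or a square, and each corner of $\phi$ has exactly one preimage.

\smallskip\noindent\emph{The immersion is an embedding.}
Call the components of $f^{-1}(\bm\alpha)$ and of $f^{-1}(\bm\beta)$ \emph{lines}. Each side of $F$ is a line. Let $Q\subset F$ be any square bounded by arcs of lines. Then:
\begin{itemize}
\item[$(*)$] A line that enters $Q$ through one side leaves through the opposite side. Hence opposite sides of $Q$ contain equally many vertices.
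\end{itemize}
Indeed, lines of the same type are disjoint, so the only alternative is to leave through the side of entry. That would cut off a bigon, of measure $\frac12$, whereas $e(Q)=0$ and no tile has negative measure.

Let $a$ be a side of $F$, and suppose that some point outside $a$ maps into $f(a)$. That point lies on a line $c\ne a$ of the same type as $a$. The endpoints of $f(a)$ have no preimages outside $a$, so $f$ immerses $c$ into the interior of the arc $f(a)$. Hence $c$ is an arc, $f$ is injective on it, and $c$ has fewer vertices than $a$. Moreover $c$ is not a side, since different sides of $\phi$ lie on different circles.

If $F$ is a bigon, both ends of $c$ lie on the side other than $a$. If $F$ is a square, $c$ joins the two sides adjacent to $a$, by $(*)$. Either way, $a$ and $c$ are opposite sides of a square in $F$. By $(*)$ they have equally many vertices, a contradiction.

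Thus each point of $f(\partial F)$ has only one preimage. The image of the interior of $F$ is then a connected set that misses the sides of $\phi$, so the multiplicity is constant on it. Near a corner the multiplicity is $1$. As $f$ is an open map on the interior, it follows that $f$ is injective. We have already seen that $\phi$ vanishes around $\bm x\cap\bm y$.
\end{proof}

\begin{thm}\label{thm:unique}
An empty embedded bigon or square $\phi$ has index one. For the product complex structure it has exactly one holomorphic representative up to rescaling.
\end{thm}

\begin{proof}
If $\phi$ has $2r$ corners, then \eqref{eq:index} gives $\mu(\phi)=(1-\frac r2)+\frac{2r}4=1$.

Consider a representative. Each component of $S$ on which $u_\Sigma$ is constant is a copy of $\{v\}\times\HH$ with $v\in\bm x\cap\bm y$. Let $F$ be the union of the other components. By the open mapping theorem $u_\Sigma(F)$ lies in the closed disk $\phi$, which misses $\bm x\cap\bm y$. So each boundary arc of $F$ starts at a corner of $\phi$, and therefore stays in a side. Thus $u_\Sigma\colon(F,\partial F)\to(\phi,\partial\phi)$ has degree one and is a conformal equivalence.

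Identify $\phi$ conformally with $\HH$, with no corner at $\infty$. Let the corners in $\bm x$ be $\xi_1,\dots,\xi_r$ and those in $\bm y$ be $\eta_1,\dots,\eta_r$. By Schwarz reflection, the restriction of $u_\HH$ to $F$ is
\[
\zeta\longmapsto\lambda\prod_{j=1}^r\frac{\zeta-\xi_j}{\zeta-\eta_j},\qquad \lambda\in\mathbb R\setminus\{0\}.
\]
The zeros and poles alternate, so all residues have the same sign. Hence this function maps $\HH$ to $\HH$ for exactly one sign of $\lambda$. For that sign it is an $r$-fold branched covering and is increasing along the boundary, so it is positive on the $\alpha$ sides and negative on the $\beta$ sides. Its graph, together with the disks $\{v\}\times\HH$, is a representative, and only $|\lambda|$ is undetermined.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:count}]
The diagram is admissible by Lemma \ref{lem:boundary}. Nonzero positive domains have positive index, and those of index one are described by Theorem \ref{thm:embedded}, so (F2) applies. By (F1) and Theorems \ref{thm:embedded} and \ref{thm:unique}, each empty embedded bigon or square contributes $1$ to the differential, and no other domain contributes. These polygons, and their multiplicities at $\bm z$, can be listed by a finite search. Now apply (F3).
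\end{proof}

\section{Making a diagram nice}\label{sec:alg}

Let $\gamma$ be an embedded arc that starts on a $\beta$ edge, is otherwise disjoint from $\bm\beta$, and is transverse to $\bm\alpha$. The \emph{finger move} along $\gamma$ pushes a short piece of that edge through a thin neighborhood of $\gamma$. We always choose $\gamma$ to miss $\bm w$ and $\bm z$, so this is an isotopy in the complement of all basepoints. It is the only move we use.

\subsection*{Step 1. Anchoring the $\beta$ circles}

Cut $\Sigma$ along $\bm\beta$ into compact planar surfaces $P_1,\dots,P_k$, with $w_i\in P_i$. Their boundary circles are the banks of the $\beta$ circles. Choose a small disk around $w_i$, and join each boundary circle of $P_i$ to this disk by an arc in $P_i$. The arcs can be chosen disjoint, because an arc between two different boundary circles of a surface does not separate it. Make a finger move along each arc, stopping just inside the disk. The outside of each fingertip belongs to the bank from which the finger started, and it borders on the region of $w_i$. So $\bm\beta$ is now anchored.

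\begin{lemma}\label{lem:forest}
Suppose that $\bm\beta$ is anchored.
\begin{enumerate}
\item[(a)] Every free region is a polygon.
\item[(b)] Let $G$ be the graph whose nodes are the free regions, with one link for each $\alpha$ edge that has free regions on both sides. Then $G$ is a forest. In particular, it has no loops or multiple links.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $P_i$ as above for the present diagram, and let $W_i\subset P_i$ be the pointed region. Let $c$ be a simple closed curve in the interior of $P_i$ that misses $W_i$. Since $P_i$ is planar, $c$ separates it. The region $W_i$ is connected and touches every boundary circle, so $W_i$ and $\partial P_i$ lie on the same side of $c$. The other side is therefore a disk $\Delta$ that misses $\bm\beta$ and $\bm w$.

(a) Suppose that $c$ lies in a free region $D$. The disk $\Delta$ contains no $\alpha$ circle, since an innermost one would bound a component of $\Sigma\setminus\bm\alpha$ without a basepoint. Hence $\Delta\subset D$. So every simple closed curve in $D$ bounds a disk in $D$, and $D$ is a disk. It has corners, for otherwise it would be a whole component of $\Sigma\setminus\bm\alpha$ or $\Sigma\setminus\bm\beta$ and would contain a basepoint.

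(b) A cycle in $G$ gives such a curve $c$ that crosses some $\alpha$ edge exactly once. One end of that edge would lie in $\Delta$, but both ends lie on $\bm\beta$.
\end{proof}

\subsection*{Step 2. Cutting the regions into squares}

A \emph{queue} is a sequence $D_1,\dots,D_m$ of distinct free regions such that
\begin{enumerate}
\item[(Q1)] every free region outside the sequence is a bigon or a square, and
\item[(Q2)] each $D_j$ shares a $\beta$ edge with a pointed region or with some $D_i$, $i<j$.
\end{enumerate}
Queues exist. Every region can be joined to a basepoint in $\Sigma\setminus\bm\alpha$, so we may list all free regions in increasing order of the least number of $\beta$ edges crossed by such a path. Free regions outside the queue are called \emph{finished}. If the queue is empty, the diagram is nice.

\begin{lemma}\label{lem:comb}
Suppose that $\bm\beta$ is anchored and that there is a queue of length $m\ge1$. Then finger moves give a diagram in which $\bm\beta$ is anchored and there is a queue of length $m-1$.
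\end{lemma}

\begin{proof}
Let $D=D_m$. By (Q2), $D$ shares a $\beta$ edge $b$ with a region $D_*$ that is pointed or comes earlier in the queue. By Lemma \ref{lem:forest}(a), $D$ is a polygon. Label its sides in cyclic order as
\[
b,\ a_1,\ b_1,\ a_2,\ b_2,\ \dots,\ b_{r-1},\ a_r,
\]
where the $a_j$ lie on $\bm\alpha$. If $r\le2$, just remove $D$ from the queue.

Otherwise, for each $j$ with $1<j<r$, draw an arc $\gamma_j$ that starts on $b$, crosses $D$, and leaves through $a_j$ (Figure \ref{fig:comb}). Whenever the arc enters a finished square, it leaves through the opposite side. It stops as soon as it has entered any other region.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.85]
\draw (-1.2,0)--(1.2,0) (2.4,1)--(2.4,2.2) (1,3.2)--(-1,3.2) (-2.4,2.2)--(-2.4,1);
\draw[line width=1.6pt] (1.2,0)--(2.4,1) (2.4,2.2)--(1,3.2)
  (-1,3.2)--(-2.4,2.2) (-2.4,1)--(-1.2,0);
\draw[dashed,->] (0.4,0)--(2.15,3.63) node[above] {$\gamma_2$};
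\draw[dashed,->] (-0.4,0)--(-2.15,3.63) node[above] {$\gamma_3$};
\node at (0,-0.28) {$b$};      \node at (0,-0.9) {$D_*$};
\node at (0,1.9) {$D$};
\node at (2.1,0.3) {$a_1$};    \node at (2.75,1.6) {$b_1$};
\node at (2.45,2.65) {$a_2$};  \node at (0,3.5) {$b_2$};
\node at (-2.45,2.65) {$a_3$}; \node at (-2.75,1.6) {$b_3$};
\node at (-2.1,0.3) {$a_4$};
\end{tikzpicture}
\caption{\label{fig:comb}{\bf Two fingers cut an octagon into three squares.} The $\alpha$ edges are drawn thick.}
\end{figure}

The free regions visited by $\gamma_j$ form a path in the forest $G$ that starts at $D$ and never turns back. Different arcs leave $D$ through different edges. Hence every arc stops, none returns to $D$, and no other free region is entered more than once in total. If we place the starting points in the appropriate order on $b$, the arcs are embedded and disjoint.

Make the finger moves along all the $\gamma_j$. The complete list of changes is as follows.
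\begin{itemize}
\item The parts of $D$ inside the fingers are added to $D_*$. The rest of $D$ falls into $r-1$ squares, one along each of $b_1,\dots,b_{r-1}$.
\item Each finished square that a finger crosses is cut into three squares.
\item The region in which a finger stops loses a small bigon along an $\alpha$ edge. If that region was a finished bigon, what remains of it is a square.
\end{itemize}
So each pointed region, and each of $D_1,\dots,D_{m-1}$, survives as a single region, and all other regions are now bigons or squares. This is (Q1) for $D_1,\dots,D_{m-1}$. Nothing has changed near the old vertices, so each surviving region still borders its old $\beta$ edges near their ends, from the same bank. Therefore (Q2) still holds and $\bm\beta$ is still anchored.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:nice}]
Anchor $\bm\beta$ as in Step 1, choose a queue, and apply Lemma \ref{lem:comb} until the queue is empty. The resulting diagram is nice. Only finger moves missing $\bm w$ and $\bm z$ were used, so it represents the same manifold and the same knot or link.
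\end{proof}

\noindent{\bf Remark.} The input need not be admissible, and the output is admissible by Lemma \ref{lem:boundary}. That lemma also shows that Step 1 imposes only a condition which any nice diagram has to satisfy.

\section{Examples}\label{sec:ex}

\subsection{The manifold $S^1\times S^2$}

Take disjoint parallel essential circles $\alpha$ and $\beta$ on a torus, with $w$ in one of the two annuli. This diagram is not admissible, and its free region is not a disk. One bank of $\beta$ already borders the pointed annulus. A finger from the other bank crosses the free annulus and $\alpha$, and anchors $\beta$. There are now two generators, and the free regions are two bigons with the same initial and final generator. They cancel, so $\widehat{HF}(S^1\times S^2)\cong\mathbb F_2^2$.

\subsection{The trefoil}

The usual genus one diagram of the trefoil has three vertices and three regions: a bigon $W$ containing $w$, a bigon containing $z$, and an octagon. The sides of the octagon can be labeled cyclically as
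\[
t,\ e_1,\ s,\ e_2,\ t,\ e_3,\ s',\ e_4 .
\]
Here $s$ and $s'$ are the $\alpha$ edges of the two bigons, with $s$ on $W$, and the third $\alpha$ edge $t$ occurs twice. The $e_i$ lie on $\beta$, and $W$ is on the far side of $e_3$.

A finger from $e_3$ through $s$ anchors $\beta$ and cuts the octagon into a square and a hexagon. The hexagon meets $W$ along this finger, so it forms a queue by itself. In Step 2 a single finger leaves it through $t$, crosses the square, and stops in $W$. The result is a nice diagram with $3+2+4=9$ generators.

\end{document}
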